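\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}

\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\End}{{\rm End}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Rigid systems in every rank]{Rigid non-cohomologically rigid local systems:\\ a short proof in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong, Esnault and Groechenig showed that a rigid local system need not be cohomologically rigid, in even rank on projective varieties and in rank $2$ on a quasi-projective variety. We give a shorter proof, which treats the two cases together and works in every rank $r\ge 2$. Rigidity follows from the pigeonhole principle, and a non-zero tangent vector is given by a formula.
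\end{abstract}
\maketitle

\section{Introduction}
An irreducible complex local system on a smooth complex variety is {\it rigid} if it is an isolated point of its moduli space, and {\it cohomologically rigid} if the Zariski tangent space vanishes there. Simpson's integrality conjecture \cite{Sim92} is about the first notion, while the integrality theorem of Esnault and Groechenig \cite[Theorem~1.1]{EG18} assumes the second. De Jong, Esnault and Groechenig \cite{dJEG22} separated the two by proving i) below for even $r$, and ii) for $r=2$. We show that for every integer $r\ge 2$
\begin{itemize}
\item[i)] some smooth complex projective variety carries an irreducible local system of rank $r$ which is rigid but not cohomologically rigid;
\item[ii)] some smooth complex quasi-projective variety carries an irreducible local system of rank $r$ which is rigid but not cohomologically rigid when no condition is imposed at infinity, and is cohomologically rigid once the conjugacy classes of the monodromies at infinity are prescribed.
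\end{itemize}
Both statements hold whether or not the determinant is fixed. The bound $r\ge 2$ is optimal, as the moduli space of rank $1$ local systems is smooth.

The framework is that of \cite{dJEG22}, which builds on a rank $2$ example of Lubotzky and Magid \cite[(2.10.4)]{LM85}. One pulls back the standard representation of $S_{r+1}$ to a semi-direct product of a lattice with $S_{r+1}$, and realizes this group as a fundamental group by a construction of Serre. In \cite[Section~3]{dJEG22} the lattice consists of the $(r+1)$-tuples with sum zero. Rigidity is proved there by following a deformation along a curve, using the normal subgroups of $S_{r+1}$, a computation with an $(r+1)$-cycle and a countability argument.

The point of this note is that none of this is needed if one takes $(r+1)$-tuples {\it modulo the diagonal}. A character of the lattice is then itself an $(r+1)$-tuple. If it is not constant, it has at least $r+1$ rearrangements, too many to fit in a representation of rank $r$. It follows at once that the whole moduli space is finite. In addition, an explicit cocycle replaces the Hochschild--Serre spectral sequence and the quoted decomposition of a tensor square, and ii) no longer rests on the computations of \cite{LM85}. The quotient by the diagonal already appears in \cite[Section~4]{dJEG22}, though it is not used in this way: for $r=2$, our quasi-projective variety and its compactification are the ones defined there. Apart from standard facts on fundamental groups and moduli spaces, we quote only Serre's theorem.

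\section{The standard representation}\label{sec:sr}

Throughout, $r\ge 2$ and $n=r+1$. For an abelian group $H$ we write $H^n/H$ for the quotient of $H^n$ by the diagonal, with $S_n$ permuting the coordinates. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, let
\[ V=\{v\in \C^n \mid v_1+\ldots+v_n=0\} \]
be the standard representation of $S_n$, and let ${\rm pr}:\C^n\to V$ be the projection along the diagonal. We write $\End^0$ for trace-free endomorphisms. We need two classical facts.
\begin{itemize}
\item[$(\star)$] The $r$-dimensional representation $V$ is irreducible.
\item[$(\star\star)$] There is a non-zero $S_n$-equivariant linear map $m:\C^n/\C\to \End^0(V)$.
\end{itemize}
For $(\star)$, a non-zero $v\in V$ has two distinct coordinates $v_i\neq v_j$. Then $v-(ij)v$ is a non-zero multiple of $e_i-e_j$, whose orbit spans $V$. For $(\star\star)$, given $a\in \C^n$, let $m(a)$ be the trace-free part of the endomorphism
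\[ V\to V,\qquad v\mapsto {\rm pr}(a_1v_1,\ldots,a_nv_n). \]
This endomorphism depends linearly and equivariantly on $a$. It is scalar for $a$ on the diagonal, so $m$ factors through $\C^n/\C$. For $a=e_1$ it has rank $1<r$, so it is not scalar, and $m(e_1)\neq 0$.

\section{A rigid non-cohomologically rigid local system of rank $r$}\label{sec:proj}

Let $H\subset \C$ be a non-zero discrete subgroup. Then $B=\C/H$ is an elliptic curve or $\G_m$, according as $H$ has rank $2$ or $1$. Set
\[ N=H^n/H\ \subset\ \C^n/\C,\qquad \Gamma=N\rtimes S_n,\qquad A=B^n/B=(\C^n/\C)/N. \]
Thus $A\cong B^r$ is an algebraic group on which $S_n$ acts by automorphisms.

Serre's theorem \cite[Prop.~15]{Ser58} states that every finite group acts freely on a smooth complex projective complete intersection of any prescribed positive dimension. In dimension $\ge 2$ such a variety is simply connected. We choose a simply connected one, $P$, for the group $S_n$, and put
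\[ X=(A\times P)/S_n. \]
The diagonal action is free, so $X$ is a smooth quasi-projective variety. It is projective if $B$ is an elliptic curve. The group $\Gamma$ acts on the simply connected space $(\C^n/\C)\times P$ by $(a,g)(z,p)=(a+gz,gp)$. This action is free and properly discontinuous with quotient $X$, whence
\[ \pi_1(X)=\Gamma. \]
Let $\LL$ be the local system on $X$ with monodromy $\Gamma\to S_n\to GL(V)$. It has rank $r$, and is irreducible by $(\star)$.

We write $M_B(X,r)$ for the Betti moduli space of irreducible local systems of rank $r$, and $M_B(X,r,\det \LL)$ for the closed subscheme where the determinant is $\det\LL$. These schemes are of finite type over $\C$, and their complex points are the isomorphism classes of such local systems. Their tangent spaces at $\LL$ are $H^1(\Gamma,\End(V))$ and $H^1(\Gamma,\End^0(V))$ respectively, see \cite[Chapter~2]{LM85} and \cite[Section~2]{EG18}.

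\begin{prop}\label{prop:rig}
The space $M_B(X,r)$ has finitely many points. In particular $\LL$ is rigid, both in $M_B(X,r)$ and in $M_B(X,r,\det\LL)$.
\end{prop}

\begin{proof}
Let $W$ be an irreducible representation of $\Gamma$ of dimension $r$. As $N$ is abelian, it has a non-zero eigenspace $W_\chi\subset W$ for some character $\chi$. A character of $N=H^n/H$ is a tuple
\[ \chi=(\chi_1,\ldots,\chi_n),\qquad \chi_i\in {\rm Hom}(H,\C^*),\qquad \chi_1\cdots\chi_n=1. \]
We have $gW_\chi=W_{g\chi}$ for $g\in S_n$, and eigenspaces for distinct characters are linearly independent. So the tuple $\chi$ has at most $r$ rearrangements. If $\chi_1$ occurred in it exactly $k<n$ times, there would be at least $\binom nk\ge n>r$ of them. Hence $\chi_1=\ldots=\chi_n$, and $\chi^n=1$.

Now $W_\chi$ is stable under $\Gamma$, so $W=W_\chi$. Thus $W$ is one of the finitely many irreducible representations of the finite group $(N/nN)\rtimes S_n$.
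\end{proof}

\begin{prop}\label{prop:coh}
We have $H^1(\Gamma,\End^0(V))\neq 0$. In particular $\LL$ is cohomologically rigid neither in $M_B(X,r,\det\LL)$ nor in $M_B(X,r)$.
\end{prop}

\begin{proof}
With $m$ as in $(\star\star)$, define $c:\Gamma\to\End^0(V)$ by $c(a,g)=m(a)$. This is a cocycle, since
\[ c\big((a,g)(b,h)\big)=m(a+gb)=c(a,g)+g\cdot c(b,h). \]
It does not vanish on $N$, because $N$ spans $\C^n/\C$ and $m\neq 0$. Every coboundary vanishes on $N$, because $N$ acts trivially on $V$. So the class of $c$ is non-zero. It remains non-zero in $H^1(\Gamma,\End(V))$, as $\End^0(V)$ is a direct summand of $\End(V)$.
\end{proof}

Taking for $B$ an elliptic curve, we obtain i).

\begin{rmk}
The choice of lattice is what makes the count in Proposition~\ref{prop:rig} work. The characters of the sum zero sublattice of $\Z^n$ are tuples only up to a common factor, and non-constant ones can have short orbits. For instance, the orbit of $(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of unity, has length $2$, and that of $(1,1,-1,-1)$ has length $3$.
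\end{rmk}

\section{The monodromies at infinity}\label{sec:qproj}

We now take $B=\G_m$ and write $U$ for $X$. Propositions~\ref{prop:rig} and~\ref{prop:coh} give the first half of ii). It remains to see the effect of the conditions at infinity.

The torus $A=\G_m^n/\G_m$ is the complement of the coordinate hyperplanes in $\P^r$, and $S_n$ acts by permuting the homogeneous coordinates. Hence
\[ \bar U=(\P^r\times P)/S_n \]
is a smooth projective compactification of $U$ with normal crossings boundary. Its universal cover $\P^r\times P$ restricts to $A\times P$ over $U$, so
\begin{equation}\label{eq:ker}
{\rm Ker}\big(\pi_1(U)\to\pi_1(\bar U)\big)=N.
\end{equation}
This is all we use about $\bar U$. It holds for any other smooth projective compactification, in particular for one with strict normal crossings boundary. Indeed, any two are dominated by a third, and a birational morphism of smooth projective varieties induces an isomorphism on $\pi_1$.

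Let $\gamma_1,\ldots,\gamma_s\in\Gamma$ be small loops around the components of $\bar U\setminus U$. Consider the moduli space in which the determinant and the conjugacy classes of the monodromies along the $\gamma_i$ are those of $\LL$. By \cite[Prop.~2.3 and its proof]{EG18}, its tangent space at $\LL$ is
\begin{equation}\label{eq:tan}
{\rm Ker}\Big(H^1(\Gamma,\End^0(V))\to\bigoplus_{i=1}^s H^1(\langle\gamma_i\rangle,\End^0(V))\Big).
\end{equation}
If the determinant is left free, one replaces $\End^0$ by $\End$, here and in the proof below.

\begin{lem}\label{lem:boundary}
The space \eqref{eq:tan} is zero. That is, $\LL$ is cohomologically rigid once its monodromies at infinity are prescribed.
\end{lem}

\begin{proof}
The kernel of $\pi_1(U)\to\pi_1(\bar U)$ is generated by the conjugates of the $\gamma_i$, and it equals $N$ by \eqref{eq:ker}. Let $c$ be a cocycle whose class lies in \eqref{eq:tan}. As $N$ acts trivially on $V$, the restriction $c|_N$ is a $\Gamma$-equivariant homomorphism, and the coboundary $c|_{\langle\gamma_i\rangle}$ is zero for each $i$. Hence $c|_N=0$. So $c$ comes from a cocycle of the finite group $\Gamma/N=S_n$, and is therefore a coboundary.
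\end{proof}

This completes the proof of ii).

\end{document}
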